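\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
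\newtheorem{example}[theorem]{Example}
\newtheorem{scholium}[theorem]{Scholium}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Solomon's first conjecture for arbitrary modules]{Solomon's first conjecture for arbitrary modules and the degree of the numerator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Solomon's first conjecture, in effective form, for the partial zeta functions of all finitely generated modules over module-finite algebras over complete noetherian local rings with finite residue field. This removes the hypotheses of semisimplicity, torsion-freeness and Krull dimension one from a theorem of Lynch. For lattices over any order, we determine the exact degree of the numerator, and we show that the degree bound given by our formula is attained by suitable direct powers. As an application, we obtain a closed formula for the degree over commutative local orders whose residue field has at least as many elements as there are branches. This condition is sharp, and without it computing the degree is NP-hard.
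\end{abstract}

\maketitle

\section{Introduction}

Solomon \cite{Solomon1977} attached to each lattice over an order a Dirichlet series counting its submodules of finite index. For a maximal order in a semisimple algebra over a local field, Hey \cite{Hey} had evaluated this series as a product. Solomon's first conjecture \cite{Solomon1979} asserts that passing to any other order multiplies Hey's product by a polynomial, which we call the \textit{numerator}. Bushnell and Reiner proved the conjecture with zeta integrals \cite{BR1980}. Lynch \cite{Lynch} recently made it effective by writing the numerator as an explicit finite sum.

We strengthen Lynch's theorem in two ways. First, it requires a base of dimension one, a semisimple algebra and torsion-free modules, although the zeta functions are defined without these hypotheses. We remove all three. Second, the terms of the finite sum can cancel, so that it only bounds the degree of the numerator. We determine the degree for all lattices.

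Let $R$ be a complete commutative noetherian local ring with maximal ideal $\fm$ and residue field $\F_q$ of characteristic $p$. Let $\Lambda$ be a module-finite $R$-algebra, and let $L$ and $M$ be finitely generated left $\Lambda$-modules. The Solomon zeta function and its partial version are
$$\zeta_\Lambda(L;s)=\sum_{X\le_\Lambda L}|L/X|^{-s}\qquad\text{and}\qquad \zeta_\Lambda(L,M;s)=\sum_{\substack{X\le_\Lambda L\\ X\simeq M}}|L/X|^{-s}.$$
Throughout, $X\le_\Lambda L$ means that $X$ is a submodule of finite index. Unless the second sum is empty, we may assume that $M\le_\Lambda L$, and we always do so. By the \textit{case of orders} we mean that $R$ is the ring of integers of a nonarchimedean local field $K$, that $\Lambda$ is an $R$-order in a finite-dimensional $K$-algebra $A$, and that $L$ is a full lattice in an $A$-module $V$. The \textit{classical case} is that in which $A$ is also semisimple.

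In the classical case, let $\Lambda'\supseteq\Lambda$ be a maximal order, let $I$ be its largest two-sided ideal contained in $\Lambda$, and put $L'=\Lambda'L$. Lynch's theorem \cite[Thm.~1.1]{Lynch} reads
\begin{equation}\label{eq_lynch}
\frac{\zeta_\Lambda(L,M;s)}{\zeta_{\Lambda'}(L';s)}=\sum_{\substack{X\le_\Lambda L,\ X\simeq M\\ IL'\subseteq\Lambda'X}}|L/X|^{-s}Q_{\Lambda'}(\Lambda'X/IL';s),
\end{equation}
where $Q_{\Lambda'}(W;s)=\sum_{U\le_{\Lambda'}W}\mu(U,W)|W/U|^{-s}$ and $\mu$ is the M\"obius function. For commutative orders, Huang and Jiang \cite{HJ} had given an effective parameterisation of sublattices in which any full $\Lambda'$-sublattice of $L$ plays the role of $IL'$. For special lattices, the degree of the numerator follows from a functional equation. See \cite{BR1981}, and see \cite{HJ} for powers of the dualising module of a curve singularity. St\"ohr \cite{Stohr} studied partial zeta functions and their duality for curve singularities in rank one. Zeta functions of orders in non-semisimple algebras are the subject of Seyfried's thesis \cite{Seyfried}. We have not been able to consult its text, and we claim no priority for the mere rationality of partial zeta functions in the case of orders.

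In general there is no maximal overorder of $\Lambda$, so we work with endomorphisms instead. In Section \ref{section_hey} we attach to $L$ a semisimple ring
$$S=\prod_{i=1}^e\M_{\ell_i}(D_i),$$
positive integers $u_i$ and $f_i$, and maps $\theta:\Hom_\Lambda(M,L)\to S$. Here $D_i$ is a division algebra over a local field, with residue field $\F_{q_i}$. In the case of orders, $S$ is $\End_A(V)$ modulo its radical, and $\theta$ is the natural map. Write $(t;q)_n=\prod_{j=0}^{n-1}(1-q^jt)$. Hey's product is replaced by
$$\Pi(L;s)=\prod_{i=1}^e(u_iq^{-f_is};q_i)_{\ell_i}^{-1}.$$

\begin{theorem}\label{intro_formula}
Let $M\le_\Lambda L$ be arbitrary finitely generated modules. Choose $r\ge0$ such that $\fm^r$ kills every finite submodule of $M$, with $r\ge1$ if $\dim M\ge2$. Choose a maximal order $\cO$ in $S$ containing $\theta(\End_\Lambda(M))$, and a full right $\cO$-lattice $\fb\subseteq\theta(\fm^r\Hom_\Lambda(M,L))$. Put $\fa(X)=\theta(\Hom_\Lambda(M,X))\cO$. Then
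$$N_\Lambda(L,M;s):=\frac{\zeta_\Lambda(L,M;s)}{\Pi(L;s)}=\sum_{\substack{X\le_\Lambda L,\ X\simeq M\\ \fb\subseteq\fa(X)}}|L/X|^{-s}\prod_{i=1}^e(u_iq^{-f_is};q_i)_{\rho_i(X)},$$
where $\rho_i(X)$ is the multiplicity of the $i$-th simple $\cO$-module in the largest semisimple quotient of $\fa(X)/\fb$. The sum is finite. Each term is a polynomial in $q^{-s}$ of degree at most
$$\beta(\fb)=\length_R(L/M)+\sum_if_iv_i(\fb),$$
where $v_i(\fb)\in\Z$ is the colength of $\fb$ relative to $\cO$ in the $i$-th factor.
\end{theorem}

In the classical case $\Pi(L;s)=\zeta_{\Lambda'}(L';s)$, and one choice of $\cO$ and $\fb$ gives \eqref{eq_lynch}; see Scholium \ref{scholium_classical}.

Now consider the case of orders. Fix a $K$-linear form $\tau:S\to K$ such that the pairing $\tau(zw)$ is symmetric and nondegenerate. We call a full $\Lambda$-lattice $X$ in $V$, not necessarily contained in $L$, \textit{$L$-integral} if
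$$\tau(\theta(h))\in R\qquad\text{for every }h\in\Hom_\Lambda(X,L).$$
Put $\partial=-\sum_if_iv_i(\cO^\perp)$, where $\cO^\perp$ is the dual lattice of $\cO$. This integer depends only on $V$ and $\tau$. It is zero if every $D_i$ equals $K$ and $\tau$ is the sum of the matrix traces. Write $\length_R(L:X)=\length_R(L/L\cap X)-\length_R(X/L\cap X)$.

\begin{theorem}\label{intro_degree}
In the case of orders, the following statements hold.
\begin{enumerate}[(a)]
\item The polynomial $N_\Lambda(L,M;s)$ has positive leading coefficient, and
$$\deg N_\Lambda(L,M;s)=\max\{\length_R(L:X): X\text{ is $L$-integral},\ X\simeq M\}-\partial.$$
\item If $V$ is semisimple, then $\zeta_\Lambda(L;s)/\Pi(L;s)$ is a polynomial. Its degree is given by the same formula without the condition $X\simeq M$.
\item Let $\beta$ be the least value of $\beta(\fb)$ over all choices of $\cO$ and $\fb$ in Theorem \ref{intro_formula}, with $r=0$. Then
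$$\max_{k\ge1}\frac1k\deg N_\Lambda(L^{\oplus k},M^{\oplus k};s)=\beta.$$
\end{enumerate}
\end{theorem}

In the classical case we obtain a reciprocity formula for every lattice, which also gives the leading coefficient (Scholium \ref{scholium_reciprocity}). For the refined zeta functions of Bushnell and Reiner, the polynomiality in (b) characterises semisimple modules $V$ (Proposition \ref{prop_total}). For modules that are not lattices, we prove no degree formula beyond the bound in Theorem \ref{intro_formula}.

As an application, we solve the extremal problem in (b) for commutative orders with large enough residue field.

\begin{theorem}\label{intro_commutative}
Let $\Lambda$ be a local order in a product $A=\prod_{i=1}^eK_i$ of finite extensions of $K$, and suppose that $|\Lambda/J(\Lambda)|\ge e$. Let $L$ be a full lattice in $\bigoplus_iK_i^{\oplus\ell_i}$, and let $L_0$ be its largest $\Lambda'$-sublattice. Let $\Lambda_j\subseteq\Lambda_j'$ be the images of $\Lambda\subseteq\Lambda'$ in $\prod_{\ell_i\ge j}K_i$. Then
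$$\deg\frac{\zeta_\Lambda(L;s)}{\zeta_{\Lambda'}(\Lambda'L;s)}=\length_R(L/L_0)+\sum_{j\ge1}\length_R(\Lambda_j'/\Lambda_j).$$
For every $R$, this formula fails for some $\Lambda$ and $L$ with $|\Lambda/J(\Lambda)|=e-1$. Moreover, for fixed $R$ and unrestricted $e$, computing the degree is NP-hard.
\end{theorem}

Section \ref{section_zeta} recalls the refined zeta functions and evaluates zeta integrals by M\"obius inversion. This combines the method of Bushnell and Reiner \cite{BR1980} with that of Lynch \cite[Prop.~4.3]{Lynch}. Section \ref{section_hey} constructs $\Pi$, and Section \ref{section_formula} proves Theorem \ref{intro_formula}. In Section \ref{section_degree} we deduce Theorem \ref{intro_degree} from the local functional equation. The relevant Fourier transform is nonnegative, so nothing cancels in top degree. Part (c) adapts Hirai's duality for degrees of Dieudonn\'e determinants \cite{Hirai}. Section \ref{section_application} proves Theorem \ref{intro_commutative}.

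\section{Bushnell--Reiner zeta functions and zeta integrals}\label{section_zeta}

\subsection{Bushnell--Reiner zeta functions}

We use the notation of \cite[\S2]{Lynch}. Let $\cG(\Lambda)$ be the Grothendieck group of finite left $\Lambda$-modules, written multiplicatively, and let $\cM(\Lambda)$ be the submonoid of classes of modules. We say that $g$ \textit{divides} $g'$ if $g'g^{-1}\in\cM(\Lambda)$. Length over $R$ defines a homomorphism $\deg:\cG(\Lambda)\to\Z$. For commensurable submodules $Y,Y'$ of a $\Lambda$-module, put $[Y:Y']=[Y/Y\cap Y'][Y'/Y\cap Y']^{-1}$.

Let $\Dir(\Lambda)$ be the power series ring over $\Z$ in the classes of the simple modules. It contains the zeta functions of \cite{BR1987},
$$Z_\Lambda(L)=\sum_{X\le_\Lambda L}[L/X]\qquad\text{and}\qquad Z_\Lambda(L,M)=\sum_{X\le_\Lambda L,\ X\simeq M}[L/X].$$
The substitution $g\mapsto q^{-s\deg g}$ turns them into Solomon's zeta functions.

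\subsection{Zeta integrals}

Let $S=\prod_{i=1}^e\M_{\ell_i}(D_i)$, where each $D_i$ is a finite-dimensional division algebra over a nonarchimedean local field. We allow $e=0$. Let $\Delta_i$ be the valuation ring of $D_i$, with uniformiser $\pi_i$ and residue field $\F_{q_i}$. We use the following standard facts \cite[\S17]{Reiner}.

Every compact open subring of $S$ lies in a maximal order, and every maximal order $\cO$ is conjugate to $\prod_i\M_{\ell_i}(\Delta_i)$. The full right $\cO$-lattices in $S$ are the sets $a\cO$ with $a\in S^\times$. The normalised valuations of the Dieudonn\'e determinants give a homomorphism $v=(v_i):S^\times\to\Z^e$, and $v_i(a)$ is the colength of $a\cO$ relative to $\cO$ in the $i$-th factor. Put $v(a\cO)=v(\cO a)=v(a)$. By the Smith normal form, every homomorphism from $S^\times$ to an abelian group that is trivial on $\cO^\times$ factors through $v$. Multiplication by $a$ on either side scales additive Haar measure by $\prod_iq_i^{-\ell_iv_i(a)}$, and $S^\times$ is unimodular.

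Normalise Haar measures by $\vol(\cO)=1$ and $\vol^\times(\cO^\times)=1$. A \textit{test function} is a locally constant, compactly supported function $\Phi:S\to\mathbb{C}$. Let $\bar\Phi(z)$ be the average of $\Phi(z\varepsilon)$ over $\varepsilon\in\cO^\times$, and put $\bar\Phi(a\cO)=\bar\Phi(a)$ for $a\in S^\times$. For variables $\bt=(t_1,\ldots,t_e)$, define the formal Laurent series
$$F(\Phi;\bt)=\int_{S^\times}\Phi(z)\bt^{v(z)}\,d^\times z=\sum_{\fa}\bar\Phi(\fa)\bt^{v(\fa)},\qquad P(\Phi;\bt)=F(\Phi;\bt)\prod_i(t_i;q_i)_{\ell_i},$$
where $\fa$ runs over the full right $\cO$-lattices. Hey's formula (see \cite[Thm.~3.4]{Lynch}) says that
\begin{equation}\label{eq_hey}
P(\one_\fc;\bt)=\bt^{v(\fc)}
\end{equation}
for every full left or right $\cO$-lattice $\fc$. For a finite right $\cO$-module $W$, let $\rho_i(W)$ be the multiplicity of the $i$-th simple module in $W/WJ(\cO)$.

\begin{proposition}\label{prop_integral}
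Let $\Phi$ be a test function that is invariant under translation by a full right $\cO$-lattice $\fb$. Then $\bar\Phi$ is a finite linear combination of indicator functions of full right $\cO$-lattices, and
$$P(\Phi;\bt)=\sum_{\fc\supseteq\fb}\bar\Phi(\fc)\,\bt^{v(\fc)}\prod_i(t_i;q_i)_{\rho_i(\fc/\fb)}.$$
Only finitely many terms of this sum are nonzero.
\end{proposition}
\begin{proof}
We first show that $\bar\Phi(z)$ depends only on $z\cO+\fb$. Suppose that $z\cO+\fb=z'\cO+\fb$, and write $z'\equiv za$ and $z\equiv z'a'\bmod\fb$ with $a,a'\in\cO$. The right ideal $\mathfrak n=\{w\in\cO:zw\in\fb\}$ contains $1-aa'$, so $a\cO+\mathfrak n=\cO$. As $\cO$ is semilocal, Bass's theorem \cite[Thm.~20.9]{Lam} provides a unit $\varepsilon\in a+\mathfrak n$. Then $z'\equiv z\varepsilon\bmod\fb$, and so $\bar\Phi(z')=\bar\Phi(z)$.

It follows that
$$\bar\Phi=\sum_{\fc\supseteq\fb}\bar\Phi(\fc)\sum_{\fb\subseteq\fc'\subseteq\fc}\mu(\fc',\fc)\one_{\fc'},$$
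because the inner sum is the indicator function of $\{z:z\cO+\fb=\fc\}$. The outer sum is finite because $\Phi$ has compact support.

We have $\mu(\fc',\fc)=0$ unless $\fc/\fc'$ is semisimple. If it is semisimple with multiplicities $n_i$, then $\mu(\fc',\fc)=\prod_i(-1)^{n_i}q_i^{n_i(n_i-1)/2}$. Hence the $q$-binomial theorem gives
\begin{equation}\label{eq_mobius}
\sum_{\fb\subseteq\fc'\subseteq\fc}\mu(\fc',\fc)\bt^{v(\fc')-v(\fc)}=\prod_i(t_i;q_i)_{\rho_i(\fc/\fb)}.
\end{equation}
Since $P(\Phi;\bt)=P(\bar\Phi;\bt)$, the result follows from \eqref{eq_hey}.
\end{proof}

\section{A Hey product for arbitrary modules}\label{section_hey}

\begin{notation}
Let $\mathcal U=\operatorname{Spec}R\setminus\{\fm\}$. For a finitely generated $R$-module $N$, let $T(N)$ be its largest finite submodule and put $N^\sharp=\Gamma(\mathcal U,\widetilde N)$. The functor $\sharp$ is left exact, $N^\sharp$ has no $\fm$-torsion, and there is an exact sequence
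$$0\to T(N)\to N\to N^\sharp\to H^1_\fm(N)\to0.$$
A \textit{model} of $N^\sharp$ is a finitely generated submodule $Y$ such that $N^\sharp/Y$ is $\fm$-power torsion. The image $\bar N$ of $N$ is a model, and any two models are commensurable.

Put $V=L^\sharp$ and $B=\End_\Lambda(L)^\sharp$. Thus $B$ is the ring of $\Lambda$-linear endomorphisms of the sheaf $\widetilde L|_{\mathcal U}$, and it acts faithfully on $V$ from the left. In the case of orders, $V=KL$ and $B=\End_A(V)$.
\end{notation}

\begin{lemma}\label{lemma_structure}
There are a canonical nilpotent ideal $J$ of $B$ and a canonical decomposition $B/J=S\times C$, where $S$ is as in Section \ref{section_zeta} and $C$ is module-finite over $R$. If $\dim L\le1$, then $C=0$. Maximal orders in $S$ are module-finite over $R$, and the projection $\theta:B\to S$ maps models of $B$ onto compact open subgroups.
\end{lemma}
\begin{proof}
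Let $G=\End_\Lambda(L)$, and let $G_1$ be its largest $R$-submodule of dimension at most one. This is a two-sided ideal, so $B_1=G_1^\sharp$ is an ideal of $B$. Put $C=B/B_1\subseteq(G/G_1)^\sharp$. If $\dim L\le1$, then $G_1=G$ and $C=0$.

Over the complete local ring $R$, Grothendieck's finiteness theorem \cite[Thm.~9.5.2]{BS} shows that $H^1_\fm(N)$ is finitely generated whenever $N$ is finitely generated and has no associated prime $\fp$ with $\dim R/\fp=1$. This applies to $N=G/G_1$. Hence $C$ is module-finite.

The support of $G_1$ meets $\mathcal U$ in finitely many primes $\fp$, each with $\dim R/\fp=1$, and $B_1=\bigoplus_\fp(G_1)_\fp$. So $B_1$ is a possibly non-unital algebra of finite length over $\prod_\fp R_\fp$. By Artin--Wedderburn theory, it has a largest nilpotent ideal $J$, and $S=B_1/J$ is a finite product of unital simple algebras, each finite-dimensional over the fraction field of some $R/\fp$. This field is a local field whose valuation ring is finite over $R/\fp$. Thus $S$ has the required form, and its maximal orders are module-finite.

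Since $(BJB)^3\subseteq B_1JB_1\subseteq J$, the ideal $BJB$ of $B_1$ is nilpotent. So $J$ is an ideal of $B$. The ideal $S$ of $B/J$ has an identity element and is therefore a direct factor, with complement $C$.

Finally, if $Y$ is a model of $B$, then $\theta(Y)$ is finitely generated over $R$, hence compact. It is open because it contains $\fm^n\cO$ for large $n$, where $\cO$ is any maximal order.
\end{proof}

An element of $B$ is a unit if and only if its images in $S$ and $C$ are units. In particular, $\theta(B^\times)=S^\times$. For $x\in B^\times$, define
$$\chi(x)=[Y:xY]\in\cG(\Lambda)\qquad\text{and}\qquad\delta(x)=\frac{|Y'/Y'\cap xY'|}{|xY'/Y'\cap xY'|}\in\mathbb{Q}_{>0},$$
where $Y$ is a $\Lambda$-stable model of $V$ and $Y'$ is a model of $B$. Multiplication by $x$ preserves the relative index of two models. Hence $\chi$ and $\delta$ do not depend on the models and are homomorphisms; compare \cite[Lemma~3.2]{Lynch}.

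\begin{proposition}\label{prop_characters}
There are unique elements $\lambda_i\in\cM(\Lambda)\setminus\{1\}$ and positive integers $u_i$ such that, for all $x\in B^\times$,
$$\chi(x)=\prod_i\lambda_i^{v_i(\theta x)}\qquad\text{and}\qquad\delta(x)=\prod_i(u_iq_i^{\ell_i})^{v_i(\theta x)}.$$
\end{proposition}
\begin{proof}
Fix a maximal order $\cO$ in $S$. If $x\in B^\times$ and $\theta(x)\in\cO$, then $x$ is integral over $R$ by Lemma \ref{lemma_structure}. Replacing the models by $R[x]Y$ and $R[x]Y'$, we may assume that they are stable under $x$. Thus $\chi(x)\in\cM(\Lambda)$ and $\delta(x)\in\Z$. If $\theta(x)\in\cO^\times$, the same holds for $x^{-1}$, so $\chi(x)=1$ and $\delta(x)=1$. Therefore both homomorphisms factor through $v\circ\theta$.

Choose $x_i\in B^\times$ such that $\theta(x_i)\in\cO$ and $v(\theta x_i)$ is the $i$-th standard basis vector. Take $Y$ and $Y'$ stable under $x_i$. The group $Y'/x_iY'$ maps onto $\theta(Y')/\theta(x_i)\theta(Y')$, which has order $q_i^{\ell_i}$. So $u_i=\delta(x_i)q_i^{-\ell_i}$ is an integer.

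Put $\lambda_i=[Y/x_iY]$, and suppose that $\lambda_i=1$. Then $x_i^{-1}$ preserves $Y$, so some monic polynomial in $x_i^{-1}$ over $R$ kills $Y$. It then kills $V$, which has no $\fm$-torsion. Hence $\theta(x_i)^{-1}$ is integral over $R$, contradicting $v_i(\theta x_i)=1$.
\end{proof}

We put $y_i=u_i\lambda_i$ and $f_i=\deg\lambda_i$, and we write $\lambda^w=\prod_i\lambda_i^{w_i}$ and $u^w=\prod_iu_i^{w_i}$ for $w\in\Z^e$. The \textit{Hey product} of $L$ is
$$\Pi(L)=\prod_{i=1}^e(y_i;q_i)_{\ell_i}^{-1}\in\Dir(\Lambda)^\times.$$
It involves no choices, and it is unchanged when $L$ is replaced by a submodule of finite index.

\begin{example}
Let $t$ denote the class of the simple module. If $R$ is a discrete valuation ring and $L=\Lambda=R[x]/(x^2)$, then $S=K$, $J=Kx$ and $\Pi(L)=(1-qt^2)^{-1}$. If $\Lambda=R=\F_q[[x,y]]$ and $L=R\oplus R/(y)$, then $S=\F_q((x))$, $C=R$ and $\Pi(L)=(1-qt)^{-1}$. In both cases the factor $u_1=q$ comes from the action on $J$.
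\end{example}

\section{An effective formula for arbitrary modules}\label{section_formula}

Let $M\le_\Lambda L$. Put $E=\End_\Lambda(M)$ and $H=\Hom_\Lambda(M,L)$. Then $E$ has finite index in $H$, and $E^\sharp=H^\sharp=B$. An element $h\in H$ has finite kernel and cokernel if and only if its image $h^\sharp\in B$ is a unit. We write $\theta(h)$ for $\theta(h^\sharp)$.

Choose $r$, $\cO$ and $\fb$ as in Theorem \ref{intro_formula}; this is possible by Lemma \ref{lemma_structure}. Call $h\in H$ an \textit{embedding} if it is injective with finite cokernel. For an embedding $h$ we have $\Hom_\Lambda(M,hM)=hE$, so that $\fa(hM)=\theta(h)\cO$.

\begin{lemma}\label{lemma_index}
If $h$ is an embedding, then
$$[L/hM]=[L/M]\chi(h^\sharp)\qquad\text{and}\qquad|H/hE|=|H/E|\,\delta(h^\sharp).$$
\end{lemma}
\begin{proof}
The snake lemma gives $[L/hM]=[T(L)][T(M)]^{-1}[\bar L:h^\sharp\bar M]$. Dividing by the same identity for the inclusion $M\subseteq L$ proves the first formula. The second follows in the same way from the injection $E\to H$ given by composition with $h$, which induces left multiplication by $h^\sharp$ on $B$.
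\end{proof}

\begin{proposition}\label{prop_count}
There is a test function $\Phi$ on $S$, invariant under translation by $\fb$, such that
$$\#\{X\le_\Lambda L:X\simeq M,\ \fa(X)=\fa\}=u^{v(\fa)}\bar\Phi(\fa)$$
for every full right $\cO$-lattice $\fa$. In the case of orders, $\Phi$ is a positive multiple of $\one_{\theta(H)}$.
\end{proposition}
\begin{proof}
Let $H^\circ$ be the set of $h\in H$ that are injective on $T(M)$ and whose image in $C$ is a unit. If $h^\sharp$ is a unit, then $\ker h\subseteq T(M)$. So $h$ is an embedding if and only if $h\in H^\circ$ and $\theta(h)\in S^\times$. The elements of $\fm^rH$ kill $T(M)$ and map into the Jacobson radical of $C$. Hence $H^\circ$ is a finite union of cosets of $\fm^rH$.

Let $\nu$ be the Haar probability measure on the compact group $H$. Under $\theta$, its restriction to $h+\fm^rH$ pushes forward to a multiple of Haar measure on $\theta(h)+\theta(\fm^rH)$. Thus $\nu|_{H^\circ}$ pushes forward to $\Psi(z)\,dz$, where $\Psi$ is a test function invariant under $\fb$. In the case of orders $H^\circ=H$, so $\Psi$ is a positive multiple of $\one_{\theta(H)}$.

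The embeddings $h$ with $\theta(h)\cO=\fa=a\cO$ form a set of measure
$$\int_{a\cO^\times}\Psi(z)\,dz=\vol(\cO^\times)\bar\Psi(\fa)\prod_iq_i^{-\ell_iv_i(\fa)}.$$
Among them, those with a given image $hM$ form the set $hE^\times$. Composition with $h$ is an isomorphism of compact groups $E\to hE$. So Lemma \ref{lemma_index} and Proposition \ref{prop_characters} give
$$\nu(hE^\times)=\nu(E^\times)\delta(h^\sharp)^{-1}=\nu(E^\times)\prod_i(u_iq_i^{\ell_i})^{-v_i(\fa)}.$$
Here $\nu(E^\times)>0$, since $E^\times\supseteq1+\fm E$. Dividing, we obtain the result with $\Phi=\vol(\cO^\times)\nu(E^\times)^{-1}\Psi$.
\end{proof}

We can now prove the refined form of Theorem \ref{intro_formula}.

\begin{theorem}\label{theorem_formula}
With the above notation,
$$N_\Lambda(L,M):=\frac{Z_\Lambda(L,M)}{\Pi(L)}=\sum_{\substack{X\le_\Lambda L,\ X\simeq M\\ \fb\subseteq\fa(X)}}[L/X]\prod_{i=1}^e(y_i;q_i)_{\rho_i(\fa(X)/\fb)}.$$
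The sum is finite, so $N_\Lambda(L,M)\in\Z[\cM(\Lambda)]$. Every monomial of every term divides $[L/M]\lambda^{v(\fb)}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma_index}, $[L/X]=[L/M]\lambda^{v(\fa(X))}$ whenever $X\le_\Lambda L$ and $X\simeq M$. Proposition \ref{prop_count} therefore gives $Z_\Lambda(L,M)=[L/M]F(\Phi;y_1,\ldots,y_e)$. The substitution is legitimate because no $\lambda_i$ is trivial. Thus
\begin{equation}\label{eq_NP}
N_\Lambda(L,M)=[L/M]\,P(\Phi;y_1,\ldots,y_e).
\end{equation}
By Proposition \ref{prop_integral}, this equals the finite sum
$$\sum_{\fc\supseteq\fb}u^{v(\fc)}\bar\Phi(\fc)\cdot[L/M]\lambda^{v(\fc)}\prod_i(y_i;q_i)_{\rho_i(\fc/\fb)}.$$
Since $u^{v(\fc)}\bar\Phi(\fc)$ counts the submodules $X$ with $\fa(X)=\fc$, this is the stated formula. The last assertion holds because $\rho_i(\fc/\fb)\le v_i(\fb)-v_i(\fc)$.
\end{proof}

\begin{scholium}\label{scholium_classical}
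In the classical case, $S=B$ and every $u_i$ is $1$. Take $\cO=\End_{\Lambda'}(\Lambda'M)$. All full $\Lambda'$-lattices in $V$ are isomorphic, so $x\Lambda'M\mapsto x\cO$ identifies their poset with that of the full right $\cO$-lattices. It sends $\Lambda'X$ to $\fa(X)$. It also shows that $\lambda_i$ is the class of the $i$-th simple $\Lambda'$-module, so $\Pi(L)$ is Hey's product.

Let $Y$ be any full $\Lambda'$-lattice contained in $L$. We may take $r=0$ and $\fb=\Hom_{\Lambda'}(\Lambda'M,Y)$. By \eqref{eq_mobius}, Theorem \ref{theorem_formula} then specialises to \eqref{eq_lynch} with $Y$ in place of $IL'$. Its last assertion gives
\begin{equation}\label{eq_bound}
\deg N_\Lambda(L,M;s)\le\length_R(L/Y)+\length_R(\Lambda'M/M).
\end{equation}
\end{scholium}

For the rest of the paper we are in the case of orders, and $\pi$ is a uniformiser of $R$. We close this section by showing that $\Pi(L)$ is itself a partial zeta function, and by deciding when the word ``partial'' can be dropped from Theorem \ref{theorem_formula}.

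\begin{lemma}\label{lemma_lift}
Every finite-dimensional $K$-algebra $A$ contains an order whose image in $A/J(A)$ is maximal.
\end{lemma}
\begin{proof}
Choose a maximal order $\Gamma$ in $A/J(A)$, and lift an $R$-basis of $\Gamma$ to $A$. Choose a full left $\Gamma$-lattice in each $J(A)^n/J(A)^{n+1}$, and let $Y_n\subseteq J(A)^n$ be the $R$-span of a lift of a basis. For large $c$, the lattice $Y=\sum_n\pi^{-cn}Y_n$ is stable under the lifted basis of $\Gamma$. So the image of the order $\{a\in A:aY\subseteq Y\}$ contains $\Gamma$, and hence equals it.
\end{proof}

\begin{corollary}
Some full lattice $M$ in $V$ satisfies $Z_\Lambda(M,M)=\Pi(L)$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lemma_lift} to $B$, and take $M$ stable under the resulting order. Then $\theta(\End_\Lambda(M))$ is a maximal order $\cO$. For the pair $(M,M)$ and $\fb=\cO$, the only term in Theorem \ref{theorem_formula} is $X=M$.
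\end{proof}

\begin{proposition}\label{prop_total}
Fix $A$ and $V$. The series $Z_\Lambda(L)/\Pi(L)$ is a polynomial for all orders $\Lambda$ in $A$ and all full $\Lambda$-lattices $L$ in $V$ if and only if $V$ is semisimple.
\end{proposition}
\begin{proof}
If $V$ is semisimple, then $A$ acts through a semisimple quotient. By the Jordan--Zassenhaus theorem \cite[Thm.~24.7]{CR}, $Z_\Lambda(L)$ is a finite sum of partial zeta functions, and Theorem \ref{theorem_formula} applies.

Conversely, write $V=\bigoplus_iV_i^{\oplus\ell_i}$ with the $V_i$ indecomposable and pairwise non-isomorphic. Suppose that $V_1$ is not simple, and let $W$ be a simple quotient of $V_1$. Take $\Lambda$ as in Lemma \ref{lemma_lift}, and let $L$ be any full lattice. The simple $\Lambda$-modules correspond bijectively to the simple $A$-modules; let $\sigma$ correspond to $W$. Consider the homomorphism $\Dir(\Lambda)\to\F_p[[t]]$ sending $[\sigma]$ to $t$ and the other simple classes to $0$. It suffices to show that it sends $\Pi(L)$ to $1$ and $Z_\Lambda(L)$ to $\sum_{n\ge0}t^n$.

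Let $\xi_i\in\End_A(V_i)$ lift $\pi_i$. On any finite-dimensional $\End_A(V_i)$-module, its eigenvalues have absolute value less than one. In Proposition \ref{prop_characters} we may take $x_i$ to be $\xi_i$ on one copy of $V_i$ and the identity on the other summands. Each isotypic component of each radical layer of $V_i$ then contributes to $\lambda_i$ a positive power of the corresponding simple class.

Suppose that $\lambda_i$ is a power of $[\sigma]$. Then all composition factors of $V_i$ are isomorphic to $W$, so there is a nonzero map $V_1\twoheadrightarrow W\hookrightarrow V_i$. It is not an isomorphism. Hence the summand of $J=J(B)$ consisting of maps into the chosen copy of $V_i$ is nonzero. Left multiplication by $x_i$ acts as $\xi_i$ on this summand and trivially on a complement. So $u_i=|\det_K(x_i\mid J)|_K^{-1}$ is divisible by $p$. Thus every $y_i$ maps to $0$, and $\Pi(L)$ maps to $1$.

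If $X$ is finitely generated and $\Hom_\Lambda(X,\sigma)\ne0$, then the number of submodules of $X$ with quotient $\sigma$ is
$$\frac{|\Hom_\Lambda(X,\sigma)|-1}{|\End_\Lambda(\sigma)|-1}\equiv1\pmod p.$$
This applies to every full lattice in $V$, since it maps onto a full lattice in $W$. So the number of chains $L=X_0\supset\cdots\supset X_n$ with all factors isomorphic to $\sigma$ is $1$ modulo $p$. Likewise, the number of composition series of any module of class $[\sigma]^n$ is $1$ modulo $p$. Sorting the chains by $X_n$, we find that the coefficient of $[\sigma]^n$ in $Z_\Lambda(L)$ is $1$ modulo $p$.
\end{proof}

\section{The degree of the numerator}\label{section_degree}

We take $r=0$ and put $\fh=\theta(H)$. A form $\tau$ as in the introduction exists: on each simple factor of $S$, compose the reduced trace with a nonzero $K$-linear form on the centre. For a full $R$-lattice $\fc$ in $S$, put $\fc^\perp=\{w\in S:\tau(\fc w)\subseteq R\}$. The vector $d=-v(\cO^\perp)$ is independent of $\cO$ by conjugacy, and $\partial=\deg\lambda^d$.

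Let $\psi$ be a character of $K$ that is trivial on $R$ but not on $\pi^{-1}R$. Put
$$\hat\Phi(w)=\int_S\Phi(z)\psi(\tau(zw))\,dz,\qquad t_i^*=q_i^{-\ell_i}t_i^{-1}.$$
The Fourier transform of $\one_\fc$ is $\vol(\fc)\one_{\fc^\perp}$. The next lemma is the local functional equation of \cite{GJ} for unramified characters. Proposition \ref{prop_integral} gives a short proof.

\begin{lemma}\label{lemma_fe}
Every test function $\Phi$ satisfies $P(\Phi;\bt)=(\bt^*)^dP(\hat\Phi;\bt^*)$.
\end{lemma}
\begin{proof}
Both sides are Laurent polynomials that depend linearly on $\Phi$. For $\varepsilon\in\cO^\times$, the transform of $\Phi(z\varepsilon)$ is $\hat\Phi(\varepsilon^{-1}w)$. So neither side changes when $\Phi$ is replaced by $\bar\Phi$. By Proposition \ref{prop_integral}, we may assume that $\Phi=\one_{a\cO}$ with $a\in S^\times$. Then $(a\cO)^\perp=\cO^\perp a^{-1}$, and \eqref{eq_hey} shows that the right-hand side is
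$$(\bt^*)^d\vol(a\cO)(\bt^*)^{-d-v(a)}=\bt^{v(a)}=P(\Phi;\bt).\qedhere$$
\end{proof}

\begin{theorem}\label{theorem_degree}
Let
$$\Sigma=\{[L:X]\lambda^{-d}:X\text{ is $L$-integral},\ X\simeq M\}\subseteq\cG(\Lambda).$$
Every monomial of $N_\Lambda(L,M)$ divides an element of $\Sigma$ that is maximal under divisibility. Every maximal element of $\Sigma$ occurs in $N_\Lambda(L,M)$ with positive coefficient.
\end{theorem}
\begin{proof}
The full lattices isomorphic to $M$ are the lattices $xM$ with $x\in B^\times$. We have $\Hom_\Lambda(xM,L)=Hx^{-1}$, so $xM$ is $L$-integral if and only if $\theta(x)^{-1}\in\fh^\perp$. Since $[L:xM]=[L/M]\lambda^{v(\theta x)}$, we obtain
\begin{equation}\label{eq_sigma}
\Sigma=\{[L/M]\lambda^{-d-v(z)}:z\in\fh^\perp\cap S^\times\}.
\end{equation}
As $\fh^\perp\subseteq\fb^\perp$, all elements of $\Sigma$ divide $[L/M]\lambda^{v(\fb)}$. So each of them divides a maximal one.

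Let $\Phi$ be the function of Proposition \ref{prop_count}. Then $\hat\Phi$ is a positive multiple of $\one_{\fh^\perp}$. The fibres of $v$ on $\fh^\perp\cap S^\times$ are open, so each nonempty fibre has positive measure. Apply Lemma \ref{lemma_fe} to \eqref{eq_NP} and expand in the inverses of the simple classes. This gives
\begin{equation}\label{eq_infinity}
N_\Lambda(L,M)=\prod_i(q_i^{-\ell_i}y_i^{-1};q_i)_{\ell_i}\cdot\sum_{g\in\Sigma}c_g\,g,\qquad\text{with every }c_g>0.
\end{equation}
The first factor is $1$ plus a linear combination of inverses of nontrivial elements of $\cM(\Lambda)$. Hence every monomial of the product divides an element of $\Sigma$, and a maximal element $g\in\Sigma$ has coefficient $c_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_degree}\,(a),(b)]
The elements of $\Sigma$ of greatest degree are maximal. By Theorem \ref{theorem_degree}, they are exactly the monomials of greatest degree in $N_\Lambda(L,M)$, and their coefficients are positive. This proves (a). If $V$ is semisimple, then $\zeta_\Lambda(L;s)/\Pi(L;s)$ is the sum of the polynomials $N_\Lambda(L,M;s)$ over the finitely many isomorphism classes of full lattices. Their leading coefficients are positive, so (b) follows.
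\end{proof}

\begin{scholium}\label{scholium_reciprocity}
In the classical case, \eqref{eq_infinity} reads
$$N_\Lambda(L,M)=\prod_i\frac{(q_i^{-\ell_i}\lambda_i^{-1};q_i)_{\ell_i}}{(q_i^{\ell_i}\lambda_i)^{d_i}}\sum_{\substack{X\ L\text{-integral}\\ X\simeq M}}\vol(\Hom_\Lambda(X,L))\,[L:X].$$
Indeed, here $\Phi=\one_H/\vol^\times(E^\times)$. Substitute $z=x^{-1}$ in the integral $F(\hat\Phi;\bt^*)$. The coset $xE^\times$ contributes $\vol(Hx^{-1})\bt^{v(x)}$ if $xM$ is $L$-integral, and zero otherwise. Omitting the condition $X\simeq M$ gives the corresponding formula for $Z_\Lambda(L)/\Pi(L)$.
\end{scholium}

For part (c) we use the following theorem on noncommutative rank; see \cite[Thm.~1]{FR} and \cite[\S\S1.2--1.3]{IQS}. Let $g_1,\ldots,g_m$ be linear maps between two vector spaces of the same finite dimension over a field. Suppose that $\dim\sum_ag_aU\ge\dim U$ for every subspace $U$ of the source. Then, for some $k\ge1$, the determinant of $\sum_ag_a\otimes T_a$ is a nonzero polynomial in the entries of the $k\times k$ matrices $T_1,\ldots,T_m$.

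\begin{proof}[Proof of Theorem \ref{intro_degree}\,(c)]
Passing to $L^{\oplus k}$ and $M^{\oplus k}$ replaces $S$ and $\fh$ by $\M_k(S)$ and $\M_k(\fh)$, and leaves the $\lambda_i$ unchanged. For the form $\tau\circ\tr$, it replaces $\fh^\perp$ and $d$ by $\M_k(\fh^\perp)$ and $kd$. Applying Theorem \ref{theorem_formula} to $\M_k(\cO)$ and $\M_k(\fb)$, we find that $\deg N_\Lambda(L^{\oplus k},M^{\oplus k};s)\le k\beta$ for all $k$.

For the reverse inequality, put $\Delta=\prod_i\Delta_i$ and let $S$ act on $\bigoplus_iD_i^{\oplus\ell_i}$ from the left. Consider the pairs of full right $\Delta$-lattices $Y=\bigoplus_iY_i$ and $Y'=\bigoplus_iY_i'$ in this module such that $\fh^\perp Y'\subseteq Y$. Choose a pair that minimises the integer
$$\sum_if_i\length_{\Delta_i}(Y_i:Y_i').$$
A minimum exists because $\fh^\perp$ contains an invertible element.

Minimality forces $Y=\fh^\perp Y'$. Since $\fh^\perp$ is a left $\theta(E)$-module, the maximal order $\cO=\End_\Delta(Y)$ contains $\theta(E)$. The right $\cO$-lattice $\fb=\Hom_\Delta(Y',Y)^\perp$ is contained in $\fh$. Thus $\cO$ and $\fb$ are a permitted choice in Theorem \ref{intro_formula}. Note that $v(\fb^\perp)=-d-v(\fb)$.

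An $R$-basis $g_1,\ldots,g_m$ of $\fh^\perp$ induces $\F_{q_i}$-linear maps $Y_i'/Y_i'\pi_i\to Y_i/Y_i\pi_i$. No subspace $U$ satisfies $\dim\sum_ag_aU<\dim U$. Otherwise, replacing $Y_i'$ and $Y_i$ by the preimages of $U$ and $\sum_ag_aU$ would contradict minimality. The theorem quoted above therefore applies to each $i$. By using block diagonal matrices, we may take the same $k$ for all $i$.

Now regard the direct sum over $i$ of the maps $\sum_ag_a\otimes T_a$ as being $\F_q$-linear. In suitable bases, its determinant is the product of the norms of $e$ nonzero polynomials. So it takes a nonzero value at some matrices $T_a$ over a finite field $\F_{q^n}$. Embedding $\F_{q^n}$ in $\M_n(\F_q)$ and replacing $k$ by $kn$, we may assume that $T_a\in\M_k(\F_q)$.

Lift these matrices to $R$. By Nakayama's lemma, $z=\sum_ag_a\otimes T_a\in\M_k(\fh^\perp)$ maps $Y'^{\oplus k}$ isomorphically onto $Y^{\oplus k}$. Hence $v(z)=kv(\fb^\perp)$, that is, $-kd-v(z)=kv(\fb)$. Part (a) and \eqref{eq_sigma} now give
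$$\deg N_\Lambda(L^{\oplus k},M^{\oplus k};s)\ge k\beta(\fb)\ge k\beta.\qedhere$$
\end{proof}

\section{An explicit degree formula for commutative orders}\label{section_application}

Keep the notation of Theorem \ref{intro_commutative}. Replacing $\Lambda$ by its image in $\End_K(V)$, we may assume that every $\ell_i$ is positive. Write $\Lambda'=\prod_i\Delta_i$ and $n=\max_i\ell_i$. Let $\tau_i:K_i\to K$ extend a generator of the free $\Delta_i$-module $\Hom_R(\Delta_i,R)$. On $S=\prod_i\M_{\ell_i}(K_i)$ we take $\tau=\sum_i\tau_i\circ\tr$, so that $d=0$.

\begin{lemma}\label{lemma_basis}
Suppose that $|\Lambda/J(\Lambda)|\ge e$. Every full $\Lambda$-lattice $Y$ in $V$ contains elements $m_1,\ldots,m_n$ such that, for each $i$, the $i$-th components of $m_1,\ldots,m_{\ell_i}$ form a $\Delta_i$-basis of $\Delta_iY$.
\end{lemma}
\begin{proof}
We choose the $m_j$ in turn. For each $i$ with $\ell_i\ge j$, the image of $m_j$ in $\Delta_iY/\pi_i\Delta_iY$ must avoid the span of the images of $m_1,\ldots,m_{j-1}$. The elements of $Y$ that violate this condition form a proper $\Lambda$-submodule, whose image in $Y/J(\Lambda)Y$ is a proper subspace. A vector space over a field with at least $e$ elements is not a union of at most $e$ proper subspaces. So $m_j$ exists, and Nakayama's lemma completes the proof.
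\end{proof}

\begin{proof}[Proof of the formula in Theorem \ref{intro_commutative}]
Put $\eta=\sum_j\length_R(\Lambda_j'/\Lambda_j)$. Given a full lattice $M$, choose $m_1,\ldots,m_n\in M$ as in Lemma \ref{lemma_basis}, and put $Y_j=\sum_{k\le j}\Lambda'm_k$. Then $Y_n=\Lambda'M$, and $Y_j/Y_{j-1}$ is free over $\Lambda_j'$ on the image of $m_j$. The image of $M\cap Y_j$ in this quotient contains $\Lambda_jm_j$. Hence $\length_R(\Lambda'M/M)\le\eta$. By \eqref{eq_bound}, the degree is at most $\length_R(L/L_0)+\eta$.

By Theorem \ref{intro_degree}\,(b), it remains to find an $L$-integral lattice of this colength. Pair $V^*=\Hom_A(V,A)$ with $V$ by $\langle\phi,m\rangle=\sum_i\tau_i(\phi(m)_i)$, and let $L^*$ be the lattice dual to $L$. Duality reverses inclusions and preserves stability under $\Lambda$ and $\Lambda'$. Therefore
$$\Lambda'L^*=L_0^*=\Hom_{\Lambda'}(L_0,\Lambda').$$

Choose $\phi_1,\ldots,\phi_n\in L^*$ as in Lemma \ref{lemma_basis}. Define $x_1,\ldots,x_n\in V$ componentwise. The $i$-th components of $x_1,\ldots,x_{\ell_i}$ form the basis dual to the $i$-th components of $\phi_1,\ldots,\phi_{\ell_i}$, and the $i$-th component of $x_j$ is zero for $j>\ell_i$. Then $L_0=\bigoplus_j\Lambda_j'x_j$. So the lattice $X=\bigoplus_j\Lambda_jx_j$ has colength $\length_R(L/L_0)+\eta$ in $L$. For $h\in\Hom_\Lambda(X,L)$, we have
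$$\tau(h)=\sum_{j=1}^n\langle\phi_j,hx_j\rangle\in\langle L^*,L\rangle\subseteq R.$$
Thus $X$ is $L$-integral.
\end{proof}

\begin{example}
Let $\Lambda=\Z_p[\Z/p^m\Z]$ with $p>m$, and let $L$ be any $\Lambda$-lattice. For $0\le i\le m$, let $\ell_i$ be the multiplicity of the $p^i$-th cyclotomic field in $\mathbb{Q}_pL$. For $i<j$, the resultant of the $p^i$-th and $p^j$-th cyclotomic polynomials has $p$-adic valuation $\varphi(p^i)$. So the numerator of $\zeta_\Lambda(L;s)$ has degree
$$\length_{\Z_p}(L/L_0)+\sum_{0\le i<j\le m}\varphi(p^i)\min(\ell_i,\ell_j).$$
Take $m=1$ and $L=\Z_p^{\oplus a}\oplus\Z_p[\omega]^{\oplus b}\oplus\Lambda^{\oplus c}$, with $\omega$ a primitive $p$-th root of unity. The degree is then $2c+\min(a,b)$, in agreement with \cite[Thm.~1.2]{Lynch}.
\end{example}

We turn to small residue fields. A linear code $D\subseteq\F_q^e$ has \textit{full support} if no coordinate vanishes on it. Its \textit{critical exponent} $\gamma(D)$, introduced by Crapo and Rota \cite{CrapoRota}, is then the least number of codewords whose supports cover all coordinates. Write $\widetilde D$ for the preimage of $D$ in $R^e$. It is a lattice over the local order $\Lambda=R+\pi R^e$ in $K^e$.

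\begin{proposition}\label{prop_codes}
Let $C\subseteq\F_q^e$ be a linear code whose dual code $C^\perp$ has full support. Then the numerator of $\zeta_\Lambda(\widetilde C;s)$ has degree $\dim C+e-\gamma(C^\perp)$.
\end{proposition}
\begin{proof}
Put $L=\widetilde C$ and $\gamma=\gamma(C^\perp)$. Here $V=S=K^e$, the form $\tau$ is the sum of the coordinates, and $L^\perp=\pi^{-1}\widetilde{C^\perp}$. Every full lattice $X$ contains $\pi\Lambda'X$. So $X=\pi^a\widetilde D$ for some $a\in\Z^e$ and some code $D$ of full support, and
$$\length_R(L:X)=\dim C-\dim D+\sum_ia_i.$$

Since $\Hom_\Lambda(X,L)=(L^\perp X)^\perp$, the lattice $X$ is $L$-integral if and only if $1\in L^\perp X$. Let $C^\perp*D$ be the span of the coordinatewise products of words of the two codes. Its preimage in $R^e$ is the product of $\widetilde{C^\perp}$ and $\widetilde D$, since that product contains $\pi R^e$. Hence $X$ is $L$-integral if and only if every $a_i\le1$ and the indicator vector of $\Omega=\{i:a_i=1\}$ lies in $C^\perp*D$.

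In that case, $\Omega$ is covered by the supports of $\dim D$ words of $C^\perp$. Each remaining coordinate is covered by one further word, so $\gamma\le\dim D+e-|\Omega|$. As $\sum_ia_i\le|\Omega|$, we get $\length_R(L:X)\le\dim C+e-\gamma$.

Conversely, let $c_1,\ldots,c_\gamma\in C^\perp$ cover all coordinates. Choose $c'_1,\ldots,c'_\gamma\in\F_q^e$ with $\sum_jc_j*c_j'=(1,\ldots,1)$. Their span $D$ has full support, and $X=\pi\widetilde D$ is $L$-integral with $\length_R(L:X)\ge\dim C+e-\gamma$. Theorem \ref{intro_degree}\,(b) completes the proof.
\end{proof}

\begin{proof}[Proof of the remaining assertions in Theorem \ref{intro_commutative}]
In Proposition \ref{prop_codes} we have $L_0=\pi R^e$, so the formula of Theorem \ref{intro_commutative} would give $\dim C+e-1$. Take $e=q+1$, and let $C^\perp$ be a two-dimensional code whose coordinate functionals are pairwise linearly independent. Every word of $C^\perp$ has a zero coordinate. So $\gamma(C^\perp)=2$, and the formula fails.

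Next, orient a loopless graph with $e\ge1$ edges, and let $C^\perp$ be the space of coboundaries of $\F_q$-valued functions on its vertices. Then $\gamma(C^\perp)\le k$ if and only if the graph has a proper colouring by $\F_q^k$. By Proposition \ref{prop_codes}, the degree of the numerator therefore decides whether the graph is $q^2$-colourable. Since $q^2\ge3$, that problem is NP-complete.
\end{proof}

\begin{thebibliography}{Sol79}

\bibitem[BS13]{BS} M.~P. Brodmann and R.~Y. Sharp, \textit{Local cohomology}, 2nd ed., Cambridge University Press, 2013.

\bibitem[BR80]{BR1980} C.~J. Bushnell and I.~Reiner, \textit{Zeta functions of arithmetic orders and Solomon's conjectures}, Math. Z. \textbf{173} (1980), 135--161.

\bibitem[BR81]{BR1981} C.~J. Bushnell and I.~Reiner, \textit{Functional equations for $L$-functions of arithmetic orders}, J. Reine Angew. Math. \textbf{329} (1981), 88--124.

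\bibitem[BR87]{BR1987} C.~J. Bushnell and I.~Reiner, \textit{Zeta functions and composition factors for arithmetic orders}, Math. Z. \textbf{194} (1987), 415--428.

\bibitem[CR70]{CrapoRota} H.~H. Crapo and G.-C. Rota, \textit{On the foundations of combinatorial theory: Combinatorial geometries}, MIT Press, 1970.

\bibitem[CR81]{CR} C.~W. Curtis and I.~Reiner, \textit{Methods of representation theory}, vol.~I, Wiley, 1981.

\bibitem[FR04]{FR} M.~Fortin and C.~Reutenauer, \textit{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. \textbf{52} (2004), Art.~B52f.

\bibitem[GJ72]{GJ} R.~Godement and H.~Jacquet, \textit{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[Hey29]{Hey} K.~Hey, \textit{Analytische Zahlentheorie in Systemen hyperkomplexer Zahlen}, Dissertation, Hamburg, 1929.

\bibitem[Hir18]{Hirai} H.~Hirai, \textit{Computing the degree of determinants via discrete convex optimization on Euclidean buildings}, arXiv:1805.11245.

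\bibitem[HJ23]{HJ} Y.~Huang and R.~Jiang, \textit{Motivic Coh and Quot zeta functions of singular curves}, arXiv:2312.12528.

\bibitem[IQS17]{IQS} G.~Ivanyos, Y.~Qiao and K.~V. Subrahmanyam, \textit{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity \textbf{26} (2017), 717--763; arXiv:1508.00690.

\bibitem[Lam01]{Lam} T.~Y. Lam, \textit{A first course in noncommutative rings}, 2nd ed., Springer, 2001.

\bibitem[Lyn26]{Lynch} S.~B. Lynch, \textit{Solomon zeta functions over arithmetic orders}, arXiv:2607.12302.

\bibitem[Rei03]{Reiner} I.~Reiner, \textit{Maximal orders}, Oxford University Press, 2003.

\bibitem[Sey90]{Seyfried} M.~D. Seyfried, \textit{The zeta function of an order in a general algebra}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 1990.

\bibitem[Sol77]{Solomon1977} L.~Solomon, \textit{Zeta functions and integral representation theory}, Adv. Math. \textbf{26} (1977), 306--326.

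\bibitem[Sol79]{Solomon1979} L.~Solomon, \textit{Partially ordered sets with colors}, Proc. Sympos. Pure Math. 34, Amer. Math. Soc., 1979, 309--329.

\bibitem[St\"o98]{Stohr} K.-O. St\"ohr, \textit{Local and global zeta-functions of singular algebraic curves}, J. Number Theory \textbf{71} (1998), 172--202.

\end{thebibliography}

\end{document}
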